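\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Exact orders of nonlinear sampling recovery\\ on Besov classes of mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of functions in the mixed smoothness Besov class $\B^r_{p,\theta}$ on the $d$-torus from $n$ values, by arbitrary methods, with error measured in $L^q$, $q\le\min\{p,2\}$. We show that the optimal error has order $n^{-r}(\log n)^{(d-1)(r+1/2-1/\theta)}$, so that function values are as powerful as arbitrary linear measurements. In $L^2$, where the case $\theta<2$ was open, we prove this for $d\ge3$ and $r>2/\theta-1/2$. For $q<2$ we prove it for all $d\ge2$, $p>1$ and $r>\max\{1/p,1/2,1/\theta-1/2\}$, including the diagonal $q=p$. Under this weaker condition we determine the order in $L^2$ up to a power of $\log\log n$.
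\end{abstract}

\section{Introduction}

Let $\T^d=\R^d/\Z^d$, $d\ge2$, and let $\B^r_{p,\theta}$ be the unit ball of the Besov space $B^r_{p,\theta}$ of real functions on $\T^d$ with mixed smoothness $r>1/p$. A finite list $X$ of points in $\T^d$ defines the semi-norm
\[
\|f\|_{p,X}:=\Big(\frac1{|X|}\sum_{x\in X}|f(x)|^p\Big)^{1/p}.
\]
We ask how large $\|f\|_p$ can be for a function in the ball whose semi-norm is small, when the points are chosen as well as possible. The answer governs the \emph{sampling numbers}
\[
\varrho_n(\B,L^q):=\inf_{x_1,\dots,x_n}\ \inf_{\mathcal A:\R^n\to L^q}\ \sup_{f\in\B}\big\|f-\mathcal A(f(x_1),\dots,f(x_n))\big\|_q,
\]
where the map $\mathcal A$ is arbitrary. Their natural benchmark is the \emph{Gelfand width}
\[
c_n(\B,L^q):=\inf_{\Phi}\ \sup\big\{\|f\|_q \mid f\in\B,\ \Phi f=0\big\},
\]
where $\Phi$ runs over all continuous linear maps into $\R^n$. One always has $c_n\le\varrho_n$. Our goal is to show that for $q\le\min\{p,2\}$ both quantities have the order
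\begin{equation}\label{eq:rate}
\varepsilon_n:=n^{-r}(\log n)^{(d-1)(r+1/2-1/\theta)} .
\end{equation}

The power of $n$ in \eqref{eq:rate} is classical, and the difficulty lies in the logarithm; see \cite[Chapter 5]{DTU} and the survey \cite{DT}. Much is now known about linear methods. In $L^2$ they attain the order of the Kolmogorov widths, by a theorem of Dolbeault, Krieg and Ullrich \cite{DKU}. This gives \eqref{eq:rate} when $q\le 2\le p$, $\theta\ge2$ and $r>1/2$. The order for the Sobolev classes $\mathbf W^r_p$ in $L^p$ was recently found by K\"a{\ss}emodel, Neumayer and Ullrich \cite{KNU} and by D\~ung \cite{Dung}, again with linear methods.

For Besov classes, linear methods cannot attain \eqref{eq:rate} in general (see Section~\ref{sec:examples}). Nonlinear methods based on sparse approximation were developed in \cite{JUV,MSU} and in the work surveyed in \cite{DT}. They require a polylogarithmic number of samples per recovered term, and so lose a power of $\log n$. Lower bounds for nonlinear recovery are studied in \cite{BU,GT}, and Gelfand widths of these classes in \cite{Nguyen,DU}. To our knowledge, in the range considered here, the exponent of the logarithm in $\varrho_n$ was not known when $\theta<2$ or $p<2$.

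Our upper bounds are inequalities between $\|\cdot\|_p$ and $\|\cdot\|_{p,X}$, so they also apply to inexact data. Suppose that we observe $y$ with $\|y-f\|_{p,X}\le\delta$ for some $f\in\B^r_{p,\theta}$, and let $\widehat f$ be any element of the ball that fits $y$ to the same accuracy. Applying inequality \eqref{eq:main} below to $f-\widehat f$ gives $\|f-\widehat f\|_p\le C(\delta+\varepsilon_n)$.

Section~\ref{sec:back} collects the known facts that we use. Section~\ref{sec:main} states the main result and its consequences, and Section~\ref{sec:proof} gives the proof. Two lemmas and the lower bound are proved in the appendices.

\paragraph{Notation:} We write $\jp t:=1+|t|$, $t_+:=\max\{t,0\}$ and $t_-:=\max\{-t,0\}$. For $j\in\mathbb N_0^d$ we put $|j|:=j_1+\dots+j_d$, and call $j$ a \emph{shape}. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d,p,q,r,\theta$, unless stated otherwise. Throughout, $m$ is a sufficiently large integer, and
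\[
M:=m^{d-1},\qquad N:=2^mM,\qquad \delta_m:=2^{-rm}M^{1/2-1/\theta}.
\]
Thus $\delta_m\asymp\varepsilon_N$. The \emph{level} of a shape $j$ is $t=|j|-m$.

\section{Background}\label{sec:back}

\subsection{Besov spaces and wavelets}

For a shape $j$, let $\Pi_j:=\{\xi\in\R^d\mid\lfloor2^{j_i-1}\rfloor\le|\xi_i|<2^{j_i},\ i\le d\}$. Let $\Delta_jf$ be the part of $f$ with frequencies in $\Pi_j$. For $1<p<\infty$ and $0<\theta\le\infty$,
\[
\|f\|_{B^r_{p,\theta}}:=\big\|(2^{r|j|}\|\Delta_jf\|_p)_j\big\|_{\ell_\theta}.
\]
For $p=\infty$ one uses smooth cut-offs. The same formula defines the norm on $\R^d$. Multiplication by a fixed smooth, compactly supported function maps $B^r_{2,\theta}(\T^d)$ boundedly into $B^r_{2,\theta}(\R^d)$; see \cite{NUU}.

We also use the orthogonal basis $\{\psi_R\}$ of tensor products of sufficiently smooth periodized Daubechies wavelets. Each index $R$ has a shape $j$ and a dyadic box $Q_R$ with sides $2^{-j_i}$. Every dyadic box carries between $1$ and $2^d$ indices. We normalize so that $|\psi_R|\le1$ and $\|\psi_R\|_2^2\asymp|Q_R|$. For $f=\sum_Ra_R\psi_R$, put
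\[
y_j(f):=\Big(2^{-|j|}\sum_{R\text{ of shape }j}|a_R|^p\Big)^{1/p}.
\]
The following are the periodic forms of standard facts \cite{DKT,Vyb}.
\begin{itemize}
\item[(W1)] $\|f\|_{B^r_{p,\theta}}\asymp\|(2^{r|j|}y_j(f))_j\|_{\ell_\theta}$. For $r>1/p$ the expansion of $f$ converges uniformly.
\item[(W2)] $\|f\|_p\asymp\|(\sum_Ra_R^2\ind_{Q_R})^{1/2}\|_p$ for $1<p<\infty$.
\item[(W3)] $\psi_R$ is supported in a fixed dilate of $Q_R$. Hence a point lies in $O(1)$ supports of each shape, and a support of level $t$ is covered by $O(2^{t_-})$ dyadic boxes of volume $2^{-m}$.
\item[(W4)] For each dyadic box $Q$ of volume $2^{-m}$, there is a function $F$ in the span of the levels $t\le0$ with $F=1$ on $Q$ and $\|F\|_p^p\lesssim2^{-m}$. (Add the scaling functions of the shape of $Q$ whose supports meet $Q$.)
\end{itemize}

\subsection{Discretization and probabilistic tools}

Besides symmetrization and Chernoff's bounds, we need the following results.
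\begin{itemize}
\item[(T1)] \emph{Discretization with logarithmic oversampling} \cite{DPSTT2}. Let $1\le p\le2$, and let $V\subset C(\T^d)$ have dimension $D\ge2$ and satisfy $\|f\|_\infty\le C\sqrt D\|f\|_2$. Then some list $Z$ of $O(D\log^3D)$ points satisfies $\frac12\|f\|_p^p\le\|f\|^p_{p,Z}\le\frac32\|f\|_p^p$ on $V$.
\item[(T2)] \emph{Control by two points} \cite[Section 3.1]{Tal}. Let $\mathcal G$ be an event of probability at least $1/2$ in a product space. With probability at least $1-4\cdot2^{-k}$, a random point $\sigma$ admits $\sigma',\sigma''\in\mathcal G$ such that $\sigma_l\in\{\sigma_l',\sigma_l''\}$ for all but at most $k$ indices $l$.
\item[(T3)] \emph{The Talagrand--Bousquet inequality} \cite[Chapter 12]{BLM}. Let $\sigma_1,\dots,\sigma_L$ be i.i.d. Consider a separable class of functions with $0\le\Psi\le b$ and $\E\Psi\le a$, and put $S=\sup_\Psi(\E\Psi-L^{-1}\sum_l\Psi(\sigma_l))$. Then $\P(S>\E S+\delta)\le\exp(-c(a,\delta)L/b)$.
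\item[(T4)] \emph{Bennett's inequality} \cite[Chapter 2]{BLM}. A sum of independent centered variables bounded by $b$, with total variance at most $v$, exceeds $\tau$ in modulus with probability at most $2(ev/(b\tau))^{\tau/b}$.
\item[(T5)] \emph{The Lov\'asz local lemma} \cite{AS}. Suppose that finitely many events are determined by independent variables and carry weights $w\in(0,1)$. Suppose that each event has probability at most $w\prod(1-w')$, where the product runs over the other events that share a variable with it. Then with positive probability none of the events occurs.
\end{itemize}

\section{Main result and some consequences}\label{sec:main}

\subsection{Upper bounds and exact orders}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $1<p\le2$, $0<\theta\le\infty$ and $r>\max\{1/p,1/\theta-1/2\}$. For every sufficiently large $n$, there is a list $X$ of at most $n$ points such that
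\begin{equation}\label{eq:main}
\|f\|_p\le C\,\|f\|_{p,X}+C\,\varepsilon_n\|f\|_{B^r_{p,\theta}}\qquad\text{for all }f\in B^r_{p,\theta}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $p=2$, $\theta<2$, $d\ge3$ and $r>2/\theta-1/2$;
\item[(b)] $p<2$;
\item[(c)] $p=2$, with $\varepsilon_n$ replaced by $\varepsilon_n(\log\log n)^{11r}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:order}
Let $d\ge2$, $1<p\le\infty$, $1\le q\le\min\{p,2\}$, $0<\theta\le\infty$ and $r>\max\{1/p,1/2,1/\theta-1/2\}$. If $q=2$ and $\theta<2$, assume in addition that $d\ge3$ and $r>2/\theta-1/2$. Then
\[
\varrho_n(\B^r_{p,\theta},L^q)\asymp c_n(\B^r_{p,\theta},L^q)\asymp n^{-r}(\log n)^{(d-1)(r+1/2-1/\theta)}.
\]
Without the additional assumption, $\varepsilon_n\lesssim\varrho_n(\B^r_{p,\theta},L^2)\lesssim\varepsilon_n(\log\log n)^{11r}$ for $p\ge2$.
\end{corollary}

The corollary is proved in Appendix~\ref{app:cor}. Its lower bound is a standard argument, and the case $q=2\le\theta$ is due to \cite{DKU}.

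\paragraph{Remark (a):} The theorem fails in general for independent uniform points. With probability tending to one, $n$ such points miss a cube of volume $c\log n/n$. A single wavelet supported in that cube forces an $L^p$ error of order $(\log n/n)^r$. When $d=2$ and $\theta<2$, this exceeds $\varepsilon_n$ by a power of $\log n$.

\paragraph{Remark (b):} In part (a) the points come from $O(M)$ random translates of one lattice. In parts (b) and (c) they come from the local lemma, and we make no claim about the cost of finding them.

\subsection{Two examples}\label{sec:examples}

\subsubsection{Recovery in $L^2$}

For $d\ge3$ and $r>3/2$, Corollary~\ref{cor:order} gives
\[
\varrho_n(\B^r_{2,1},L^2)\asymp n^{-r}(\log n)^{(d-1)(r-1/2)}.
\]
The ball contains $2n$ orthogonal functions of norm $\asymp2^{-rm}$, where $N\asymp n$. Every linear method of rank $n$ therefore has error $\gtrsim n^{-r}(\log n)^{(d-1)r}$, whatever measurements it uses. Linear sampling attains this order by \cite{DKU}. The gain from nonlinear reconstruction thus has exact order $(\log n)^{(d-1)/2}$.

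\subsubsection{Nikol'skii classes}

For the classes $\mathbf H^r_p=\B^r_{p,\infty}$ with bounded mixed difference, $1<p<2$ and $r>1/p$, we obtain
\[
\varrho_n(\mathbf H^r_p,L^p)\asymp n^{-r}(\log n)^{(d-1)(r+1/2)}.
\]
The Kolmogorov widths have the larger order $n^{-r}(\log n)^{(d-1)(r+1/p)}$; see \cite{Gal} and \cite[Section 4.3]{DTU}. Here too, nonlinear recovery from samples beats every linear method.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to prove \eqref{eq:main} with $\delta_m$ in place of $\varepsilon_n$, using $O(N)$ points in cases (a) and (b), and $O(N(\log m)^{11})$ points in case (c). In both arguments, $\eta\in(0,1/4)$ is a small number that depends only on $p,r,\theta$.

\subsection{Proof of part (a)}

We bound the sampling semi-norm from below on a main part of the function, and from above, block by block, on the remainder. For Hilbert balls this splitting appears in \cite{AW,KU}. Here the main part must contain the largest blocks of every level, so it depends on the function.

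We sample on translates of a lattice, which separates the problem into small problems, one for each class of aliased frequencies. This device is familiar from multi-coset sampling \cite{FB} and from lattice algorithms with several shifts \cite{CDG}. We use the lacunarity of each class to avoid logarithmic oversampling.

\subsubsection*{Aliasing classes}

Let $\Gamma\subset\R^d$ be a fixed Frolov lattice \cite[Chapter 8]{DTU}, dilated to have determinant $2^m$. An axis-parallel box of volume $v$ contains $O(1+v2^{-m})$ points of $\Gamma$. Let $\Lambda$ be the dual lattice. Norms of functions on $\R^d/\Lambda$ refer to the uniform probability measure.

Fix $\xi$ such that $\xi+\Gamma$ avoids the boundaries of all the $\Pi_j$, and put $\Gamma_j:=\{\omega\in\Gamma\mid\xi+\omega\in\Pi_j\}$. On level $t$ we have $|\Gamma_j|\lesssim2^{t_+}$. Let \emph{layer} $0$ be the union of the $\Gamma_j$ with $|j|\le m$, and let layer $t\ge1$ be the union of those with $|j|=m+t$. For $0\le t\le m$, layer $t$ has $O(M2^t)$ elements. For $t=0$ this holds because the blocks involved are covered by $O(M)$ boxes of volume $O(2^m)$.

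If $F(\sigma)=\sum_\omega a_\omega e^{2\pi i\omega\cdot\sigma}$ has its frequencies in layer $t$, then
\begin{equation}\label{eq:moment}
\|F\|_\alpha\le C_\alpha2^{t(1/2-1/\alpha)}\|F\|_2,\qquad2\le\alpha<\infty.
\end{equation}
Indeed, the multipliers $\sum_j\pm\ind_{\Pi_j}(\xi+\cdot)$ are uniformly bounded on $L^\alpha(\R^d)$ by the Marcinkiewicz theorem, and hence on $L^\alpha(\R^d/\Lambda)$ by de Leeuw's theorem \cite{Gra}. Khintchine's inequality gives $\|F\|_\alpha^2\le C_\alpha\sum_j\|F^{(j)}\|_\alpha^2$, where $F^{(j)}$ is the part with frequencies in $\Gamma_j$. Finally, $\|F^{(j)}\|_\alpha\le|\Gamma_j|^{1/2-1/\alpha}\|F^{(j)}\|_2$.

Let $b_t:=\lfloor M2^{-(2+4\eta)t}\rfloor$, and let $T$ be the last $t$ with $b_t\ge1$. Put $s_t:=\lceil CM2^{-(1+4\eta)t}\rceil$. We take $C$ so large that layer $0$ has at most $s_0$ elements, and any $b_t$ of the sets $\Gamma_j$ of level $t\ge1$ have at most $s_t$ elements in total. Let $\mathcal U$ be the set of functions $U=\sum_{t=0}^TU_t$ with $\|U\|_2=1$, where $U_t$ has at most $s_t$ frequencies, all in layer $t$.

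\begin{proposition}\label{prop:class}
Let $d\ge3$ and $C_0\in\mathbb N$. There is $K\in\mathbb N$, independent of $m$ and $\xi$, with the following property. Let $L=KM$, and let $\sigma_1,\dots,\sigma_L$ be independent and uniform on $\R^d/\Lambda$. With probability at least $1-5\cdot2^{-C_0m}$, there is $I\subset\{1,\dots,L\}$ such that $\|F\|_I^2:=L^{-1}\sum_{l\in I}|F(\sigma_l)|^2$ satisfies
\begin{align}
\|U\|_I&\ge c&&\text{for all }U\in\mathcal U,\label{eq:low}\\
\|F\|_I&\lesssim\jp t^22^{t/2}\|F\|_2&&\text{for all $F$ with frequencies in layer }t\le m.\label{eq:up}
\end{align}
\end{proposition}

The proof rests on a bound for submatrices that has no logarithmic factors. It is established in Appendix~\ref{app:sub}.

\begin{lemma}\label{lem:sub}
Let $0<\gamma\le1/4$, $0<\epsilon<1$ and $1\le s\le D$. Let $Y\in\C^D$ be a random vector with $\|Y\|_\infty\le1$ and $\|\langle Y,a\rangle\|_{L^{160/\gamma}}\le B\|a\|_2$ for all $a$. Put $\Upsilon:=\sqrt D+\epsilon^{-1}B\sqrt L$. With probability at least $1-\epsilon$, the matrix whose rows are $L$ independent copies of $Y$ has norm at most $C_\gamma\Upsilon$, and for every $k\le L$ all its $k\times s$ submatrices have norm at most
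\[
C_\gamma\Big((\Upsilon\sqrt s)^{1/2}+\epsilon^{-1}B\sqrt k\,(L/k)^\gamma\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Put $H_t:=H2^{(1/2+\eta)t}$. We shall first choose $H$ large, and then $K\ge H^2$ large; implied constants depend on neither. Since $H_T^2\le H^2\sqrt M$ and $d\ge3$,
\begin{equation}\label{eq:room}
L/H_T^2\ge Km/H^2.
\end{equation}
This is the only place where $d\ge3$ is used.

\emph{Step 1: upper bounds.} Apply Lemma~\ref{lem:sub} to the vector of characters of each layer $t\le m$, with $\gamma=\eta/2$, $\epsilon=\jp t^{-2}/4$ and $s=\min\{s_t,D\}$. By \eqref{eq:moment} we can take $B\asymp2^{t/2}$, so $\Upsilon\lesssim\jp t^22^{t/2}\sqrt L$. The conclusions hold for all these layers at once with probability at least $1/2$. By (T2), outside an event of probability $4\cdot2^{-C_0m}$, they hold up to a factor $\sqrt2$ on a set $I$ of rows whose complement has at most $C_0m$ elements. This proves \eqref{eq:up}.

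For $t\le T$, let $k_t:=\lceil L/H_t^2\rceil\le2L/H_t^2$. For $U\in\mathcal U$, the sum of $|U_t(\sigma_l)|^2$ over at most $k_t$ indices in $I$ is at most $\beta_t^2L$, where
\[
\beta_t\lesssim\jp t2^{t/4}(s_t/L)^{1/4}+\jp t^22^{t/2}H_t^{-(1-\eta)}.
\]
Both terms decay geometrically, and $\sum_t\beta_t\lesssim K^{-1/4}+H^{-1/2}$. We may assume that $\beta_t<1$. Then fewer than $k_t$ indices $l\in I$ have $|U_t(\sigma_l)|>H_t$. Consequently the excess
\[
E:=\sum_{t\le T}|U_t|\,\ind\{|U_t|>H_t\}
\]
satisfies
\begin{equation}\label{eq:excess}
\|E\|_I\lesssim K^{-1/4}+H^{-1/2},\qquad\|E\|_2\le\sum_t\|U_t\|_4^2/H_t\lesssim H^{-1},
\end{equation}
where the last bound uses \eqref{eq:moment}.

\emph{Step 2: a bounded substitute for $|U|^2$.} Let $W_t:=\sum_{u\ge t}U_u$ and $D_t:=2\sum_{u<t}H_u$. Then $|U-W_t|\le D_t/2+E$ and $2H_t\le D_{t+1}\le7H_t$. Define
\[
\Psi_U:=\sum_{t=0}^T\phi_t(W_t),\qquad\phi_t(z):=\min\{(|z|-D_t)_+,H_t\}^2.
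\]
Large values are thus measured using only the high, very sparse layers. We claim that, pointwise,
\begin{equation}\label{eq:psi}
\Psi_U\lesssim(|U|+E)^2\qquad\text{and}\qquad|U|^2\lesssim\Psi_U+E^2.
\end{equation}
The term $t=0$ is at most $|U|^2$. A term with $t\ge1$ is at most $H_t^2\le D_t^2$, and vanishes unless $|U|+E>D_t/2$. Summing a geometric series gives the first inequality. For the second we may assume that $E\le|U|/4$. As $W_{T+1}=0$, we then have $|U|<D_{T+1}$. Choose $t\le T$ with $4D_t\le|U|<4D_{t+1}$. Then $|W_t|-D_t\ge\frac38|U|$ and $H_t\ge|U|/28$, so $\phi_t(W_t)\gtrsim|U|^2$.

\emph{Step 3: the lower bound.} For large $H$, \eqref{eq:excess} and \eqref{eq:psi} give $\E\Psi_U\asymp1$. Let
\[
S:=\sup_{U\in\mathcal U}\Big(\E\Psi_U-L^{-1}\sum_{l\le L}\Psi_U(\sigma_l)\Big).
\]
Let $\epsilon_l$ be independent signs. Each sum $\sum_l\epsilon_le^{2\pi i\omega\cdot\sigma_l}$ is sub-Gaussian with parameter $O(\sqrt L)$. Layer $u$ has $O(M2^u)$ elements, so the Euclidean norm of the $s_u$ largest such sums in that layer has expectation $O(\sqrt{Ls_u\jp u})$. The function $\phi_t$ is $2H_t$-Lipschitz on $\C$. Symmetrization and the contraction inequality in its vector form \cite{Mau} therefore yield
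\[
\E S\lesssim\sum_{t\le T}H_t\sum_{t\le u\le T}\sqrt{s_u\jp u/L}\lesssim HK^{-1/2}.
\]
Moreover $0\le\Psi_U\lesssim H_T^2$. By (T3) and \eqref{eq:room}, for large $K$ we have $S\le\frac12\inf_U\E\Psi_U$ outside an event of probability $2^{-C_0m}$. The indices outside $I$ contribute $O(C_0mH_T^2/L)=O(C_0H^2/K)$ to the empirical mean of $\Psi_U$. Hence $L^{-1}\sum_{l\in I}\Psi_U(\sigma_l)\gtrsim1$ for large $K$. Now \eqref{eq:psi} and \eqref{eq:excess} give \eqref{eq:low}.
\end{proof}

\subsubsection*{Summing over the classes}

Let $\xi$ range over a fundamental parallelepiped $\Omega$ of $\Gamma$, of diameter $O(2^{m/d})$ and containing the origin. The event in Proposition~\ref{prop:class} depends on $\xi$ only through the family $(\Gamma_j)_{|j|\le2m}$. This family is determined by the position of each $\xi_i$ among the numbers $\pm2^k-\omega_i$, where $0\le k\le2m$, $\omega\in\Gamma$ and $|\omega|\lesssim2^{2m}$. There are at most $2^{Cm}$ such families. Taking $C_0$ large, we find shifts $\sigma_1,\dots,\sigma_L$ that work for almost every $\xi$. The set $I$ may depend on $\xi$.

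Let $\chi$ be a fixed smooth, compactly supported function equal to $1$ on $[0,1]^d$. Let $X$ consist of the points of the sets $\Lambda+\sigma_l$ in the support of $\chi$, reduced modulo $1$. Then $|X|=O(N)$. Given $f\in\B^r_{2,\theta}$, put $g=\chi f$ and
\[
F_\xi(\sigma):=\sum_{\omega\in\Gamma}\widehat g(\xi+\omega)e^{2\pi i\omega\cdot\sigma}.
\]
Since $r>1/2$, the transform $\widehat g$ is integrable. Parseval's identity gives
\begin{equation}\label{eq:pars}
\int_\Omega\|F_\xi\|_2^2\,d\xi=\|g\|_2^2,\qquad\int_\Omega|F_\xi(\sigma)|^2d\xi=2^{-m}\sum_{x\in\Lambda}|g(x+\sigma)|^2.
\end{equation}

On each level $t\ge1$, select the $b_t$ blocks $\Delta_jg$ of largest norm, and let $g_t$ be the sum of the others. Since $\theta<2$,
\begin{equation}\label{eq:stechkin}
\|g_t\|_2\lesssim(b_t+1)^{1/2-1/\theta}2^{-r(m+t)}\le\delta_m2^{-rt+(2+4\eta)(1/\theta-1/2)t}.
\end{equation}
Let $F_{\xi,t}$ be the part of $F_\xi$ that comes from $g_t$. Then $F_\xi-\sum_{t\ge1}F_{\xi,t}$ is a multiple of an element of $\mathcal U$, or zero. For $t>m$ we have the trivial bound $\|F_{\xi,t}\|_\infty\lesssim(t^{d-1}2^t)^{1/2}\|F_{\xi,t}\|_2$. Together with \eqref{eq:low} and \eqref{eq:up}, this gives
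\[
\|F_\xi\|_2\lesssim\Big(\frac1L\sum_{l\le L}|F_\xi(\sigma_l)|^2\Big)^{1/2}+\sum_{t\ge1}\jp t^d2^{t/2}\|F_{\xi,t}\|_2.
\]
Taking norms in $L^2(\Omega)$ and using \eqref{eq:pars}, we obtain
\[
\|f\|_2\le\|g\|_2\lesssim\|f\|_{2,X}+\sum_{t\ge1}\jp t^d2^{t/2}\|g_t\|_2.
\]
By \eqref{eq:stechkin}, the sum is $O(\delta_m)$ if $r>2/\theta-1/2$ and $\eta$ is small. This proves part (a).

\subsection{Proof of parts (b) and (c)}

We now work in space, and compare level sets. We start from a set that is too large by a power of $m$, and thin it. A union bound would have to pay for the location of every wavelet, which is too costly by Remark (a). Instead we apply the local lemma to connected configurations, as Bilu and Linial \cite{BL} do for signed graphs.

\subsubsection*{Choice of the points}

Let $t_1:=\lceil C_*\log_2m\rceil$, where $C_*\ge d$ is so large that
\begin{equation}\label{eq:t1}
\sum_{t>t_1}(m+t)^{d-1}2^{t/p}2^{-r(m+t)}\lesssim\delta_m.
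\end{equation}
This is possible because $r>1/p$. Let $V$ be the span of the wavelets of levels $t\le t_1$. By (W3), the sum of $\psi_R^2/\|\psi_R\|_2^2$ over these wavelets is $O(\dim V)$, so (T1) applies. It gives a list $Z$, whose entries we treat as distinct points, with
\[
mN\le\dim V\le|Z|\le m^C2^m.
\]
Let $\mu$ be the uniform probability measure on $Z$. By (W4), there is $C_1\ge1$ with $\mu(Q)\le C_12^{-m}$ for all dyadic boxes of volume $2^{-m}$.

For $x\in Z$ and $-m\le t\le t_1$, let $\mathcal R(x,t)$ be the set of indices $R$ of level $t$ with $\psi_R(x)\neq0$. Let $M_*\asymp M$ be an integer, at least $M$, that bounds all $|\mathcal R(x,t)|$ and the number of shapes on each of these levels. Let $Z(x,t)$ be the set of $x'\in Z$ for which $\mathcal R(x',t)$ meets $\mathcal R(x,t)$. This relation between $x$ and $x'$ is symmetric, and (W3) gives
\begin{equation}\label{eq:shadow}
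|Z(x,t)|\le m^{C_2}2^{t_-}.
\end{equation}

A \emph{packet} $\pi$ consists of a point $x\in Z$, a level $t$, an integer $b$, and a set of $k\ge1$ indices in $\mathcal R(x,t)$ with signs $\epsilon_R$. Its function and its \emph{length} are
\[
g_\pi:=2^b\sum_R\epsilon_R\psi_R,\qquad\ell(\pi):=C_3\Big(k\log\frac{eM_*}k+|t|+|b|\Big)+m^{-12}2^{t_-}.
\]
Note that $k\log(eM_*/k)\ge\max\{k,\log M_*\}$. The next lemma is proved in Appendix~\ref{app:design}.

\begin{lemma}\label{lem:design}
Let the constant $C_3$ be sufficiently large, and let $N\le\kappa\le|Z|$. There is $X\subset Z$ such that the measure $\nu$ with mass $1/\kappa$ at each point of $X$ has the following properties.
\begin{itemize}
\item[(i)] $\nu(Q)\le8C_12^{-m}$ for all dyadic boxes of volume $2^{-m}$.
\item[(ii)] For every finite family of packets, repetitions allowed, $g=\sum_\pi g_\pi$ satisfies
\[
\mu(|g|>1)\le2\nu(|g|>1)+\frac{16}\kappa\sum_\pi\ell(\pi).
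\]
\end{itemize}
\end{lemma}

Property (i) gives $|X|\lesssim\kappa$ and $\|f\|_{L^p(\nu)}\lesssim\|f\|_{p,X}$. With (W3), it also gives
\begin{equation}\label{eq:supp}
(\mu+\nu)(\psi_R\ne0)\lesssim2^{-m+t_-}\qquad\text{for $R$ of any level }t.
\end{equation}

\subsubsection*{An inequality on $V$}

Let $y_{t,1}\ge y_{t,2}\ge\cdots$ be the numbers $y_j(f)$ of level $t$ in decreasing order. Define
\[
\mathcal E(f):=\frac1M\sum_{t\le t_1}w_t\sum_i\omega(i)\,y_{t,i}^p,\qquad\omega(i):=i^{p/2}(M/i)^\eta,
\]
where $w_t:=2^{(1+\eta)t}$ for $t>0$ and $w_t:=\jp t^{-2}$ for $t\le0$. Put $J:=1$ if $p<2$, and $J:=(\log m)^{11}$ if $p=2$.

\begin{proposition}\label{prop:V}
For all $A\ge3$ and $f\in V$, with a constant independent of $A$ and $\kappa$,
\[
\|f\|_p^p\lesssim\|f\|_{L^p(\nu)}^p+\big(2^{-A}+AJN/\kappa\big)\,\mathcal E(f).
\]
\end{proposition}

\begin{proof}
At each threshold we approximate $f$ by a short sum of packets, using Maurey's method of random sparsification. Related level set arguments appear in \cite{DPSTT1,HR}.

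\emph{Step 1: decomposition.} By continuity, we may assume that all coefficients $a_R$ have finite binary expansions. Let $\epsilon_R$ be the sign of $a_R$. For each $t$ and $l\in\Z$, consider the indices $R$ of level $t$ for which $2^l$ occurs in the expansion of $|a_R|$. Partition them greedily: choose $x\in Z$ for which $\mathcal R(x,t)$ contains the most remaining indices, remove these indices, and repeat. We call the removed sets \emph{stars}. Every index is removed, since no $\psi_R\in V$ vanishes on $Z$.

For an integer $u\ge0$, put $k=M_*2^{-u}$, and let the \emph{class} $\mathcal D=\mathcal D(t,l,u)$ be the union of the stars with size in $(k/2,k]$. By the greedy choice,
\[
n_{\mathcal D}(x):=|\mathcal D\cap\mathcal R(x,t)|\le k\qquad\text{for all }x\in Z.
\]
Put $F_{\mathcal D}:=2^l\sum_{R\in\mathcal D}\epsilon_R\psi_R$ and $h:=2^l\sqrt k$. Then $f=\sum_{\mathcal D}F_{\mathcal D}$.

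\emph{Step 2: sparsification.} Fix $\lambda\in2^{\Z}$. For each class define
\[
s:=\log_2(\lambda/h),\qquad\Theta:=1+|t|+u+|s|,\qquad\tau:=c\lambda\Theta^{-4}.
\]
For fixed $t$ and $u$, the number $s$ runs through a translate of $\Z$ as $l$ varies. So we can choose $c\le1$ with $\sum_{\mathcal D}\tau\le\lambda/2$.

If $k2^l\le\tau$, set $G_{\mathcal D}:=0$; then $|F_{\mathcal D}-G_{\mathcal D}|\le\tau$ on $Z$. Otherwise, let $P$ be the smallest power of two that is at least $\min\{1,6A\Theta h^2/\tau^2\}$, so that
\begin{equation}\label{eq:P}
\min\{1,4^{-s}\}\le P\lesssim A\Theta^9\min\{1,4^{-s}\}.
\end{equation}
Keep each $R\in\mathcal D$ independently with probability $P$, and let $G_{\mathcal D}$ be the sum of $2^lP^{-1}\epsilon_R\psi_R$ over the kept indices.

If $P=1$, then $G_{\mathcal D}=F_{\mathcal D}$. If $P<1$ and $x\in Z$, then $G_{\mathcal D}(x)-F_{\mathcal D}(x)$ is a sum of independent centered variables. They are bounded by $2^l/P\le\tau/(A\Theta)$, and their total variance is at most $n_{\mathcal D}(x)\tau^2/(6kA\Theta)$. By (T4), in all cases,
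\begin{equation}\label{eq:fail}
\P\big(|F_{\mathcal D}(x)-G_{\mathcal D}(x)|>\tau\big)\le2\Big(\frac{n_{\mathcal D}(x)}{2k}\Big)^{A\Theta}\le2^{1-A\Theta}\frac{n_{\mathcal D}(x)}k.
\end{equation}

Let $\mathcal B_{\mathcal D,\lambda}\subset Z$ be the set where this difference exceeds $\tau$. The function $G_{\mathcal D}/\lambda$ is a sum of packets, at most one for each star. Let $\ell_{\mathcal D,\lambda}$ be their total length. Outside the sets $\mathcal B_{\mathcal D,\lambda}$ we have $|f-\sum G_{\mathcal D}|\le\lambda/2$ on $Z$. Lemma~\ref{lem:design}(ii) therefore gives
\begin{equation}\label{eq:good}
\mu(|f|>2\lambda)\le2\nu(|f|>\lambda/2)+\sum_{\mathcal D}\E\Big[2(\mu+\nu)(\mathcal B_{\mathcal D,\lambda})+\frac{16}\kappa\ell_{\mathcal D,\lambda}\Big].
\end{equation}

\emph{Step 3: summing over thresholds.} Fix a class, and note that $\lambda^p=h^p2^{ps}$. By \eqref{eq:supp} and \eqref{eq:fail},
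\begin{equation}\label{eq:sum1}
\sum_\lambda\lambda^p\,\E(\mu+\nu)(\mathcal B_{\mathcal D,\lambda})\lesssim\frac{|\mathcal D|h^p}N\sum_s2^{ps+u+t_--A\Theta}\lesssim2^{-A}\frac{|\mathcal D|h^p}N,
\end{equation}
since $ps+u+t_-\le2\Theta$.

Each packet has $2^b=2^{-s}k^{-1/2}/P$, so $|b|\lesssim|s|+\log M_*$ by \eqref{eq:P}. A packet with $k'$ indices thus has length at most a constant times
\[
k'\log(eM_*/k')+k'(\Theta+m^{-12}2^{t_-}).
\]
This expression is concave in $k'$ and vanishes at $0$. Jensen's inequality and the lower bound in \eqref{eq:P} give $\E\ell_{\mathcal D,\lambda}\lesssim|\mathcal D|P\,\Theta\,(1+m^{-12}2^{t_-})$. Hence
\begin{align}
\sum_\lambda\lambda^p\,\E\ell_{\mathcal D,\lambda}
&\lesssim A|\mathcal D|h^p(1+m^{-12}2^{t_-})\sum_s2^{ps}\min\{1,4^{-s}\}\Theta^{10}\notag\\
&\lesssim AJ|\mathcal D|h^p(1+m^{-12}2^{t_-})\jp t^{10}\jp u^{10}.\label{eq:sum2}
\end{align}
For $p<2$ the last step sums a convergent series. For $p=2$ we use that only thresholds with $k2^l>\tau$ contribute. These satisfy $2^s\lesssim\sqrt k\,\Theta^4$, which forces $s\lesssim\log m$.

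\emph{Step 4: summing over classes.} We have $h^p\jp u^{10}\lesssim2^{lp}\omega(k)$, and $\omega$ is increasing. Let $i_R$ be the rank of the shape of $R$ in the ordering of its level. A star contains $O(1)$ indices of each shape, so at least half of its indices have $i_R\gtrsim k$. Therefore
\[
|\mathcal D|h^p\jp u^{10}\lesssim\sum_{R\in\mathcal D}2^{lp}\omega(i_R).
\]
The sum of $2^{lp}$ over the binary digits of $|a_R|$ is $O(|a_R|^p)$. So the right side, summed over all classes of level $t$, is at most a constant times $2^{m+t}\sum_i\omega(i)y_{t,i}^p$. Finally, $2^t\jp t^{10}(1+m^{-12}2^{t_-})\lesssim w_t$, because $t\ge-m$. Multiplying \eqref{eq:good} by $\lambda^p$, summing over $\lambda$, and using \eqref{eq:sum1}, \eqref{eq:sum2} and (T1) proves the proposition.
\end{proof}

\subsubsection*{Completion of the proof}

Let $f\in V\cap\B^r_{p,\theta}$. By H\"older's inequality and (W2), the sum of $y_j(f)^p$ over any $i$ shapes is $O(i^{1-p/2}\|f\|_p^p)$. With (W1), this gives two bounds:
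\begin{equation}\label{eq:two}
y_{t,i}\lesssim i^{-1/2}\|f\|_p,\qquad y_{t,i}\lesssim i^{-1/\theta}2^{-r(m+t)}.
\end{equation}
Put $i_t:=M2^{-(1+4\eta)t}$. We use the first bound for the terms of $\mathcal E(f)$ with $t\le0$ or $i\le i_t$. They contribute at most a constant times
\[
\|f\|_p^p\Big(\sum_{t\le0}\jp t^{-2}+\sum_{t>0}2^{(1+\eta)t}(i_t/M)^{1-\eta}\Big)\lesssim\|f\|_p^p.
\]
For the other terms we use the second bound. Let $\beta:=(p/\theta-p/2-1)_++2\eta$. For $i_t<i\le M_*$,
\[
\omega(i)\,i^{-p/\theta}\lesssim M^{p/2-p/\theta}(M/i_t)^\beta(M/i)^{1-\eta}.
\]
So these terms contribute at most a constant times
\[
\delta_m^p\sum_{t>0}2^{t(1+\eta+(1+4\eta)\beta-rp)}.
\]
The series converges for small $\eta$, since $r>\max\{1/p,1/\theta-1/2\}$. Thus $\mathcal E(f)\lesssim\|f\|_p^p+\delta_m^p$.

Choose $A$ large, and then $\kappa=KJN$ with $K$ large. This is admissible in Lemma~\ref{lem:design} for large $m$. The term $\|f\|_p^p$ can now be absorbed in the left side of Proposition~\ref{prop:V}. By homogeneity,
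\begin{equation}\label{eq:onV}
\|f\|_p\lesssim\|f\|_{L^p(\nu)}+\delta_m\|f\|_{B^r_{p,\theta}},\qquad f\in V.
\end{equation}

For general $f\in\B^r_{p,\theta}$, consider its wavelet component of a shape $j$ of level $t>t_1$. By (W3) and \eqref{eq:supp}, its norms in $L^p$ and in $L^p(\nu)$ are $O(2^{t/p}y_j(f))$. By (W1) and \eqref{eq:t1}, the sum of all these components has norm $O(\delta_m)$ in both spaces. Applying \eqref{eq:onV} to the remaining part of $f$ proves parts (b) and (c). \qed

\section{Conclusion}

For Besov classes of mixed smoothness and $q\le\min\{p,2\}$, we have shown that point evaluations attain the order of the Gelfand widths under the conditions of Corollary~\ref{cor:order}. This includes cases in which every linear method is worse by a power of $\log n$.

Our results fall short of the exact order in $L^2$ when $\theta<2$ and either $d=2$ or $r\le2/\theta-1/2$. There, for $r>\max\{1/2,1/\theta-1/2\}$, we have found the exponent of $\log n$, but a power of $\log\log n$ separates the bounds. We have not treated $p=1$ or $q>\min\{p,2\}$.

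\appendix

\section{Proof of Lemma~\ref{lem:sub}}\label{app:sub}

Bounds of this kind are usually proved by grouping the coefficients of a combination of rows by size, following Bourgain; see \cite{ALPT}. We combine this grouping with a procedure that adds the rows one at a time and sets aside the exceptional ones.

Let $Y_1,\dots,Y_L$ be the rows, and let $\|y\|_{(s)}$ be the Euclidean norm of the $s$ largest coordinates of $y$. The largest norm of a $k\times s$ submatrix is
\[
\mathcal N(k,s):=\max\Big\{\Big\|\sum_lc_lY_l\Big\|_{(s)}\ \Big|\ \|c\|_2\le1,\ |\operatorname{supp}c|\le k\Big\}.
\]

\emph{Model vectors.} A model vector is supported on disjoint sets $I_b$ with $|I_b|\le2^b$, where $1\le2^b\le k$. On $I_b$ its entries belong to $\{\pm a_b,\pm ia_b\}$, where $a_b\in\{1,\frac12,\dots,2^{-b}\}$ and $\sum_b2^ba_b^2\le10$.

Every $c$ in the definition of $\mathcal N(k,s)$ lies in $\sqrt2$ times the convex hull of the model vectors. To see this, let $c^*$ be the decreasing rearrangement of $|c|$. Let $I_b$ hold the ranks $2^b,\dots,2^{b+1}-1$, and let $a_b$ be the smallest permitted value that is at least $c^*_{2^b}$. Then $a_b\le\max\{2c^*_{2^b},2^{-b}\}$ and $\sum_b2^b(c^*_{2^b})^2\le2$, which gives the required bound.

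\emph{The procedure.} Fix $A\ge0$. Let $G$ be soft thresholding at level $A$, that is, $G(z)=(|z|-A)_+z/|z|$ with $G(0)=0$, applied to each coordinate. Put $\zeta_b:=C_4\epsilon^{-1}B(L/2^b)^\gamma$. Given a model vector $c$, start with $y=0$ and visit $I_0,I_1,\dots$ in turn, each in increasing order. Reject $l\in I_b$ if
\[
|\langle Y_l,G(y)\rangle|>\zeta_b\|G(y)\|_2,
\]
and otherwise replace $y$ by $y+c_lY_l$.

The row $Y_l$ is independent of the rows visited before it. So, given the past, it is rejected with probability at most $(B/\zeta_b)^{160/\gamma}$. The probability of more than $2^b/80$ rejections in $I_b$ is therefore at most
\[
2^{2^b}\big((\epsilon/C_4)^{2/\gamma}(2^b/L)^2\big)^{2^b}.
\]
This event depends only on the part of the model vector up to $I_b$. The number of such parts is at most
\[
\prod_{v\le b}(v+1)(4eL/2^v)^{2^v}\le(CL/2^b)^{2^{b+1}}.
\]
Sum over $b$, and take $C_4$ large. With probability at least $1-\epsilon/2$, every model vector, for every $k$, has at most $2^b/80$ rejections in each $I_b$.

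On this event the rejected part of $c$ has norm at most $\sqrt{10/80}$ and at most $k$ entries. Hence $\mathcal N(k,s)\le\sqrt2\max\|y\|_{(s)}+\frac12\mathcal N(k,s)$, or
\begin{equation}\label{eq:N}
\mathcal N(k,s)\le2\sqrt2\max\|y\|_{(s)},
\end{equation}
where the maximum runs over the final values of $y$.

\emph{The accepted sum.} The number $|G(z)|$ is the distance from $z$ to the disc of radius $A$. So for $|h|\le1$,
\[
|G(z+h)|^2\le|G(z)|^2+2\operatorname{Re}\big(G(z)\bar h\big)+|h|^2\ind\{|z|\ge A-1\}.
\]
Let $G^*$ be the largest value of $\|G(y)\|_2$ during the procedure. Let $D^*$ be the largest number of coordinates of $y$ with modulus at least $A-1$. Summing over the coordinates and the accepted steps gives
\[
(G^*)^2\le2G^*\Sigma+10D^*,\qquad\Sigma:=\sum_b2^ba_b\zeta_b\le C_\gamma\epsilon^{-1}B\sqrt k(L/k)^\gamma.
\]
Thus $G^*\le2\Sigma+\sqrt{10D^*}$.

First take $A=0$, $k=L$ and $s=D$. Then $G(y)=y$ and $D^*\le D$, so \eqref{eq:N} bounds the norm of the whole matrix by $C_\gamma\Upsilon$. Next take the given $s$ and $A=2(\Upsilon/\sqrt s)^{1/2}\ge2$. By the first bound, every partial sum has $\|y\|_2\le C_\gamma\Upsilon$, and so $D^*\le C_\gamma\Upsilon^2/A^2\le C_\gamma\Upsilon\sqrt s$. Since $\|y\|_{(s)}\le A\sqrt s+G^*$, the second bound follows from \eqref{eq:N}. The two values of $A$ together have failure probability at most $\epsilon$. \qed

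\section{Proof of Lemma~\ref{lem:design}}\label{app:design}

Put $\rho:=\kappa/|Z|\ge m^{-C}$. The \emph{shadow} of a packet is $Z_\pi:=Z(x,t)$; the function $g_\pi$ vanishes on $Z\setminus Z_\pi$. A \emph{cluster} $\mathcal C$ is a finite family of packets whose shadows have a connected intersection graph. Its shadow is the union of their shadows. Its length $\ell(\mathcal C)$ and its function $g_{\mathcal C}$ are the corresponding sums.

\emph{Counting clusters.} By \eqref{eq:shadow}, we can choose $\zeta=m^{-C}$, independently of $\kappa$, such that $\zeta\le\rho/64$ and $\zeta|Z(x,t)|\le m^{-12}2^{t_-}$. For each $z\in Z$, by \eqref{eq:shadow} and symmetry,
\[
\sum_{\pi:\,z\in Z_\pi}e^{-\ell(\pi)+\zeta|Z_\pi|}\le\sum_{t,b,k}m^{C_2}2^{|t|}2^k\binom{M_*}ke^{-C_3(k\log(eM_*/k)+|t|+|b|)}\le\zeta
\]
if $C_3$ is large. We claim that
\begin{equation}\label{eq:cluster}
\sum_{\mathcal C:\ z\text{ in the shadow of }\mathcal C}e^{-\ell(\mathcal C)}\le\zeta\qquad\text{for all }z\in Z.
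\end{equation}
This follows by induction on the largest permitted number of packets, as in cluster expansions \cite{KP}. Remove from $\mathcal C$ a packet $\pi$ with $z\in Z_\pi$. What remains is a collection of clusters with disjoint shadows, each meeting $Z_\pi$. Assign to each of them a point of $Z_\pi$ in its shadow; these points are distinct. The sum in \eqref{eq:cluster} is therefore at most $\sum_{\pi:z\in Z_\pi}e^{-\ell(\pi)}(1+\zeta)^{|Z_\pi|}\le\zeta$.

\emph{Selecting the points.} Put each point of $Z$ in $X$ independently with probability $\rho$. We consider two kinds of bad events, each determined by $X\cap S$ for a set $S\subset Z$.

For the first kind, $S=\{z\in Z\mid|g_{\mathcal C}(z)|>1\}$ for a cluster with $\rho|S|\ge16\ell(\mathcal C)$. There are finitely many such sets, and we fix one such cluster for each. The event is $|X\cap S|<\rho|S|/2$, with weight $w=e^{-\ell(\mathcal C)}$. By Chernoff's bound its probability is at most $e^{-\rho|S|/8}\le we^{-\rho|S|/16}$.

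For the second kind, $S=Z\cap Q$ for a dyadic box of volume $2^{-m}$. The event is $|X\cap S|>8C_1\kappa2^{-m}$, with weight $w=e^{-m}$. We have $\rho|S|\le C_1\kappa2^{-m}$ and $\kappa2^{-m}\ge m$. So its probability is at most $2^{-8C_1\kappa2^{-m}}\le we^{-\rho|S|/16}$.

By \eqref{eq:cluster}, the events whose sets contain a given point have total weight at most $\zeta+CMe^{-m}\le\rho/32$. Since $1-w'\ge e^{-2w'}$ for $w'\le1/2$, the product in (T5) is at least $e^{-\rho|S|/16}$. Hence some $X$ avoids all the bad events, and (i) follows.

For (ii), split the family into clusters with disjoint shadows. On $Z$, the set $\{|g|>1\}$ is the disjoint union of the sets $S=\{|g_{\mathcal C}|>1\}$. Each of these has $\mu(S)=\rho|S|/\kappa$, so either $\mu(S)<16\ell(\mathcal C)/\kappa$ or $\mu(S)\le2\nu(S)$. Adding these bounds gives (ii). \qed

\section{Proof of Corollary~\ref{cor:order}}\label{app:cor}

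For the upper bound, map the data to any element of the ball with the same samples. The difference from $f$ has bounded Besov norm and vanishes on $X$, so Theorem~\ref{thm:main} applies to it. If $p<2$, use part (b). If $q<2\le p$, use part (b) with an exponent $p_0<2$ such that $p_0>\max\{q,1/r\}$, together with the embedding $B^r_{p,\theta}\subset B^r_{p_0,\theta}$. If $q=2\le p$, use the embedding into $B^r_{2,\theta}$, followed by part (a) or (c) when $\theta<2$, and by \cite{DKU} when $\theta\ge2$.

For the lower bound, choose $m$ with $N\asymp n$ such that there are $D\ge2n$ wavelets of level $0$. Let $\Phi$ be a linear map into $\R^n$. An extreme point of the polytope $\{a\in[-1,1]^D\mid\Phi(\sum a_R\psi_R)=0\}$ has at least $D-n$ coordinates equal to $\pm1$. The corresponding function has $\|f\|_2\gtrsim\sqrt M$ by orthogonality, and $\|f\|_4\lesssim\sqrt M$ by (W2). H\"older's inequality then gives $\|f\|_1\gtrsim\sqrt M$. By (W1), $\|f\|_{B^r_{p,\theta}}\lesssim2^{rm}M^{1/\theta}$. Hence $\varrho_n\ge c_n\gtrsim\delta_m\asymp\varepsilon_n$. \qed

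\end{document}
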